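\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qlb}{\overline{\Q}_\ell}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\bt}{{\mathbf{t}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

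\title[Intersection cohomology in the enhanced nilpotent cone]
{Intersection cohomology in the enhanced nilpotent cone: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achar and Henderson showed that Shoji's Kostka polynomials for bipartitions
record the local intersection cohomology of orbit closures in the enhanced
nilpotent cone. We give a short proof, valid over every algebraically closed
field. It needs no information about the closure ordering, or about the
dimensions and components of the fibres of the resolutions over the boundary
orbits. Semismallness and the multiplicities in the decomposition theorem, on
which the original proof depends, come out as a corollary.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

By a theorem of Lusztig \cite{L1}, Kostka polynomials measure the
singularities of nilpotent orbit closures in type A. This theorem has a
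counterpart for bipartitions. The variety is then the \emph{enhanced nilpotent
cone} $V\times\cN$, whose points are pairs of a vector and a nilpotent
endomorphism of $V$, and the polynomials are those which Shoji \cite{Sh1,Sh2}
attached to the Weyl group of type B. The theorem relating them is due to
Achar and Henderson \cite[Theorem 5.2]{AH}.

Their proof uses a resolution $\pi_\alpha$ of each orbit closure, and has two
halves. The first decomposes $R(\pi_\alpha)_*\Qlb$, by proving that
$\pi_\alpha$ is semismall and counting the components of the critical dimension
in each fibre. It draws on the theory of Richardson orbits, on Spaltenstein's
description of the fibres for the ordinary nilpotent cone \cite{Spa}, and on a
dimension formula of De Concini, Lusztig and Procesi \cite{DLP}. The second half
counts points over finite fields and relates the counts to Betti numbers. That
step originally rested on an affine paving whose construction had a gap. It was
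repaired by a purity argument in \cite{AH2}, and Mautner \cite{Mau} later
constructed a paving.

The same complexes have been studied by other means. Finkelberg, Ginzburg and
Travkin \cite{FGT} use the mirabolic affine Grassmannian, but quote \cite{AH}
for the link with Shoji's polynomials. Shoji \cite{Sh3}, following his work
with Sorlin on the exotic case \cite{SS}, reaches the orthogonality relations
through a Springer correspondence, Green functions and a character formula.

Our main observation is that the first half of the original proof can be
omitted. The point counts already determine the matrix of Poincar\'e
polynomials of the fibres. Suitably normalized, it is a product $ML$, where $M$
is constant and $L$ is Shoji's matrix. The decomposition theorem writes the
same matrix as $AJ$, where $J$ records the intersection cohomology and $A$ is
an unknown matrix invariant under $t\mapsto t^{-1}$. Both $L$ and $J$ equal the
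identity at $t=\infty$, and this forces $J=L$. The remaining steps also become
shorter, as follows.

\begin{itemize}
\item[\S2.] \textbf{Orbits and Gradings.} One lemma of linear algebra
(Lemma \ref{lem:key}) distinguishes the orbits and yields their dimensions and
resolutions. It replaces the theory of Richardson orbits.
\item[\S3.] \textbf{Counting Points in the Fibres.} We express the number of
points of each fibre through $ML$ (Proposition \ref{prop:count}). The only
calculation is the comparison of one term of the Bruhat decomposition with one
term of Mackey's formula.
\item[\S4.] \textbf{Cohomology of the Fibres.} Lemma \ref{lem:key} also gives
purity, with no need to construct a complement to the tangent space of an
orbit. So the counts determine the Betti numbers
(Proposition \ref{prop:betti}).
\item[\S5.] \textbf{Intersection Cohomology and Shoji's Polynomials.} We deduce
the theorem (Theorem \ref{thm:main}): the stalks vanish in odd degrees, and for
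$e\in\cO_\beta$,
\[
t^{b(\alpha)}\sum_i\dim\cH^{2i}_e\IC(\overline{\cO_\alpha},\Qlb)\,t^{2i}
=\tK_{\alpha\beta}(t).
\]
\end{itemize}

Beyond textbook algebra and the definition of Shoji's polynomials, we use only
general theorems of $\ell$-adic cohomology: base change, the trace formula,
Deligne's bounds on weights, the contraction lemma and the decomposition
theorem. All of these underlie the corrected original proof as well. No result
about the ordinary or enhanced nilpotent cone is assumed, other than the Jordan
normal form.

\textbf{Sources of the ideas.} The orbits were classified in \cite{AH} and
\cite{T}. The resolutions, and the idea of comparing their fibre products with
induced characters, come from \cite{AH}. The passage from that comparison to
polynomial point counts, and then to Betti numbers by Springer's contraction
method \cite{Spr}, follows \cite{AH2}. The final step is the uniqueness argument
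of Kazhdan and Lusztig \cite{KL}. Antor \cite{An} combines it in the same way
with a triangular factorization to compute canonical bases of type ADE; see
also \cite{L2}. What we contribute is its use to remove the geometric half of
the proof, together with the shorter arguments in Sections
\ref{sect:orbits}--\ref{sect:cohom}.

\section{Orbits and Gradings}
\label{sect:orbits}

We fix an algebraically closed field $\F$ and a prime $\ell$ invertible in $\F$,
and put
\[
V=\F^n,\qquad G=\GL(V),\qquad \fg=\End(V),\qquad E=V\oplus\fg.
\]
Let $\cN\subset\fg$ be the set of nilpotent elements. The group $G$ acts on $E$
by $g(v,x)=(gv,gxg^{-1})$, with derivative $y\cdot(v,x)=(yv,[y,x])$.
Orthogonal complements in $\fg$ refer to the trace form.

Let $\cQ_n$ be the set of pairs of partitions $\alpha=(\mu;\nu)$ with
$|\mu|+|\nu|=n$, and set
\[
b(\alpha)=\sum_{i\geq1}\bigl((2i-2)\mu_i+(2i-1)\nu_i\bigr).
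\]
List $\cQ_n$ in any order along which $b$ weakly decreases. A matrix indexed by
$\cQ_n$ is called \emph{unitriangular} if it is lower triangular for this order
and has ones on the diagonal.

\begin{defn}
For $\alpha=(\mu;\nu)\in\cQ_n$, label the standard basis of $V$ as $v_{ij}$,
where $i\geq1$ and $-\nu_i<j\leq\mu_i$, and read $v_{ij}$ as $0$ when $j>\mu_i$.
Define $e_\alpha=(v,x)\in V\times\cN$ by
\[
v=\sum_i v_{i1},\qquad xv_{ij}=v_{i,j+1},
\]
and let $\cO_\alpha$ be its $G$-orbit. The \emph{$\alpha$-grading} of $V$ gives
$v_{ij}$ degree $j$. It induces gradings of $\fg$ and $E$, in which $e_\alpha$
has degree $1$. In terms of these, put
\[
\fp_\alpha=\fg_{\geq0},\qquad \fu_\alpha=\fg_{>0}=\fp_\alpha^\perp,\qquad
V_\alpha=V_{>0},\qquad E_\alpha=E_{>0}=V_\alpha\oplus\fu_\alpha.
\]
The parabolic subgroup $P_\alpha=G\cap\fp_\alpha$ preserves $E_\alpha$.
\end{defn}

This labelling of orbits agrees with that of \cite{AH}. We picture $v_{ij}$ in
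row $i$ and column $j$. For instance, $((3,1);(2,1,1))$ gives the array
\[
\begin{array}{cc|ccc}
v_{1,-1}&v_{10}&v_{11}&v_{12}&v_{13}\\
&v_{20}&v_{21}&&\\
&v_{30}&&&
\end{array}
\]
in which $x$ moves one step to the right and $v=v_{11}+v_{21}$.

Part (1) of the next lemma is a known property of gradings by pyramids
\cite{EK}. For the other parts, compare \cite[Proposition 2.8 and
Lemma 4.2]{AH}.

\begin{lem}\label{lem:key}
Let $e_\alpha=(v,x)$, and let $\fg^x$ be the centralizer of $x$ in $\fg$. Then
\begin{enumerate}
\item $\fg^x\subseteq\fp_\alpha$;
\item $\fg^xv=V_\alpha$;
\item $\fp_\alpha\cdot e_\alpha=E_\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
A nonempty row $i$ is generated under $x$ by $v_{i,1-\nu_i}$, which is killed by
$x^{\mu_i+\nu_i}$. So any $y\in\fg^x$ sends this generator to a combination of
basis vectors $v_{kj}$ with $j+\mu_i+\nu_i>\mu_k$. These all have $j>-\nu_i$:
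for $k\leq i$ because $\mu_k\geq\mu_i$, and for $k\geq i$ because
$j>-\nu_k\geq-\nu_i$. Thus $y$ does not lower the degree of any generator, and
(1) follows.

By (1), $\fg^xv\subseteq V_\alpha$. Conversely, the projection $p_i$ onto row
$i$ commutes with $x$, and $v_{ij}=x^{j-1}p_iv$ for $j\geq1$. This proves (2).

Taking orthogonal complements in (1) gives $\fu_\alpha\subseteq[\fg,x]$. Since
$x$ has degree $1$, we get $\fu_\alpha=[\fp_\alpha,x]$. So the subspace
$\fp_\alpha\cdot e_\alpha$ of $E_\alpha$ projects onto $\fu_\alpha$. It also
contains $\fg^x\cdot e_\alpha=V_\alpha\oplus0$, which proves (3).
\end{proof}

So far nothing has required the field to be algebraically closed, and the same
is true of the classification.

\begin{prop}\label{prop:orbits}
For any field $k$, the $e_\alpha$ form a set of representatives for the
$G(k)$-orbits in $(V\times\cN)(k)$.
\end{prop}

\begin{proof}
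By Lemma \ref{lem:key}(2), we recover $\alpha$ from $e_\alpha=(v,x)$ as the pair
of Jordan types of $x$ on $\fg^xv$ and on $V/\fg^xv$. So the orbits are distinct.

Now let $(v,x)$ be arbitrary. Write $k^n=\bigoplus_ik[x]w_i$, with summands of
dimensions $\lambda_1\geq\lambda_2\geq\cdots$. After multiplying each $w_i$ by a
unit of $k[x]$, we have $v=\sum_ix^{\nu_i}w_i$ with $0\leq\nu_i\leq\lambda_i$.
Choose such a presentation with $\sum_i\nu_i$ minimal, put
$\mu_i=\lambda_i-\nu_i$, and let $i<j$. If $\nu_i<\nu_j$, replacing $w_i$ by
$w_i-w_j$ lowers $\nu_j$ to $\nu_i$. If $\mu_i<\mu_j$, replacing $w_j$ by
$w_j-x^{\lambda_i-\lambda_j}w_i$ lowers $\nu_i$ to $\lambda_i-\mu_j$. In both
cases the other exponents are unchanged, contradicting minimality. Hence $\mu$
and $\nu$ are partitions, and the basis $v_{ij}=x^{\nu_i+j-1}w_i$ shows that
$(v,x)$ is conjugate to $e_{(\mu;\nu)}$.
\end{proof}

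\begin{defn}
Let
\[
X_\alpha=\{(gP_\alpha,e)\in G/P_\alpha\times E\mid e\in gE_\alpha\},
\]
let $\pi_\alpha:X_\alpha\to E$ be the projection, and put
$F_{\alpha\beta}=\pi_\alpha^{-1}(e_\beta)$ for $\beta\in\cQ_n$.
\end{defn}

The variety $X_\alpha$ is a vector bundle over a partial flag variety, so it is
smooth and irreducible. The map $\pi_\alpha$ is projective and $G$-equivariant.
All these objects are defined over $\Z$.

\begin{prop}\label{prop:res}
Let $\alpha\in\cQ_n$.
\begin{enumerate}
\item The stabilizer of $e_\alpha$ in $G$ is connected, of dimension
$\dim\fp_\alpha-\dim E_\alpha=b(\alpha)$. Hence
$\dim\cO_\alpha=\dim X_\alpha=n^2-b(\alpha)$.
\item The image of $\pi_\alpha$ is $\overline{\cO_\alpha}$. Hence for
$\beta\neq\alpha$, the fibre $F_{\alpha\beta}$ is empty unless
$b(\beta)>b(\alpha)$.
\item The fibre $F_{\alpha\alpha}$ is the single point $(P_\alpha,e_\alpha)$.
\end{enumerate}
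\end{prop}

\begin{proof}
The stabilizer $H$ of $e_\alpha=(v,x)$ is open in the affine space
$\{y\in\fg^x\mid yv=v\}$, so it is connected. By Lemma \ref{lem:key},
$H\subseteq P_\alpha$ and the orbit $P_\alpha e_\alpha$ is dense in $E_\alpha$.
Therefore
\[
\dim H=\dim\fp_\alpha-\dim E_\alpha=\dim\fg_0-|\mu|.
\]
Here $\dim\fg_0$ is the sum of the squares of the column lengths, which equals
$\sum_i(2i-1)(\mu_i+\nu_i)$. This gives (1). The image $GE_\alpha$ of
$\pi_\alpha$ is closed and has $\cO_\alpha$ as a dense subset, which gives (2).

For (3), suppose that $g^{-1}e_\alpha\in E_\alpha$. The $P_\alpha$-orbit of this
point has dimension at least $\dim P_\alpha-\dim H=\dim E_\alpha$, so it is the
dense orbit $P_\alpha e_\alpha$. Thus $g\in HP_\alpha=P_\alpha$.
\end{proof}

\section{Counting Points in the Fibres}
\label{sect:count}

Let $W_n=\{\pm1\}^n\rtimes S_n$ be the group of signed permutation matrices.
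Its irreducible characters, all real-valued, are
\[
\chi^{(\mu;\nu)}=\Ind_{W_{|\mu|}\times W_{|\nu|}}^{W_n}
(\chi^\mu\boxtimes\delta\chi^\nu),\qquad(\mu;\nu)\in\cQ_n,
\]
where $\chi^\mu$ and $\chi^\nu$ are inflated from the symmetric groups and
$\delta$ is the product of the signs \cite[I, Appendix B]{Mac}. For characters
$\chi,\chi'$ of $W_n$, consider the Molien series
\begin{equation}\label{eqn:molien}
(\chi,\chi')_t=\sum_{d\geq0}\langle\chi\chi',\Q[z_1,\dots,z_n]_d\rangle\,t^{-d}
=\frac1{|W_n|}\sum_{w\in W_n}\frac{\chi(w)\chi'(w)}{\det(1-t^{-1}w)}.
\end{equation}
Let $\Gamma$ be the matrix over $\Q(t)$ with entries
$(\chi^\alpha,\chi^\beta)_t$. Its poles are roots of unity, and orthogonality of
characters says that $\Gamma(\infty)=I$.

A symmetric matrix with nonzero leading principal minors is uniquely of the
form $LDL^\bt$ with $L$ unitriangular and $D$ diagonal. We call $L$ its
\emph{triangular factor}. Each entry of $L$ is a minor divided by a leading
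principal minor. So over $\Q(t)$, taking the triangular factor commutes with
evaluation at any point of $\R\cup\{\infty\}$ where the matrix is defined and
positive definite. From now on $L$ denotes the triangular factor of $\Gamma$.
In particular,
\begin{equation}\label{eqn:Linfty}
L(\infty)=I.
\end{equation}

Let $S_\alpha\subseteq S_n$ be the group of permutations of the standard basis
which preserve the $\alpha$-grading, and put
$W_\alpha=\{\pm1\}^n\rtimes S_\alpha$. Let $\delta_\alpha$ be the linear
character of $W_\alpha$ which is the sign character on $S_\alpha$, and on
$\{\pm1\}^n$ is the product of the signs at the basis vectors of degree
$\leq0$. Define a matrix $M$ by
\[
\psi_\alpha:=\Ind_{W_\alpha}^{W_n}\delta_\alpha
=\sum_\beta M_{\alpha\beta}\chi^\beta.
\]
Young's rule expresses its entries through Kostka numbers:
$M_{(\mu;\nu),(\rho;\sigma)}=K_{\rho^\bt\mu^\bt}K_{\sigma^\bt\nu^\bt}$.
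This is $1$ on the diagonal, and vanishes unless $\rho\leq\mu$ and
$\sigma\leq\nu$ in the dominance order on partitions of equal size. So $M$ is
unitriangular.

\begin{prop}\label{prop:count}
For every prime power $q$, the following holds at $t=\sqrt q$:
\[
t^{b(\alpha)-b(\beta)}\,|F_{\alpha\beta}(\F_q)|=(ML)_{\alpha\beta}.
\]
\end{prop}

\begin{proof}
In this proof $t=\sqrt q$, and $|Y|$ means $|Y(\F_q)|$. We claim that
\begin{equation}\label{eqn:gram}
\frac{t^{b(\alpha)+b(\beta)}}{|G|}\sum_{e\in E(\F_q)}
|\pi_\alpha^{-1}(e)|\,|\pi_\beta^{-1}(e)|=(\psi_\alpha,\psi_\beta)_t.
\end{equation}
(This identity is equivalent to the comparison of Propositions 5.5 and 5.6 in
\cite{AH}.) Both sides are sums over representatives $w\in S_n$ of the double
cosets $S_\alpha\backslash S_n/S_\beta=W_\alpha\backslash W_n/W_\beta$, and we
match them term by term.

Fix $w$, and write $P',\fp',\fu',V',E',W',\delta'$ for the translates by $w$ of
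the objects attached to $\beta$. Each standard basis vector has two degrees,
one from the $\alpha$-grading and one from the translated $\beta$-grading. Let
$m_{jk}$ be the number of basis vectors with degrees $(j,k)$, let $h$ be the
number for which exactly one degree is positive, and put
\[
\Phi=\prod_{j,k}\prod_{a=1}^{m_{jk}}(1-t^{-2a}).
\]

By Mackey's formula and Frobenius reciprocity, the $w$-term on the right of
\eqref{eqn:gram} is the Hilbert series, in $t^{-1}$, of the polynomials on which
$W_\alpha\cap W'$ acts by $\delta_\alpha\delta'$. Such a polynomial is the
product of the $h$ variables just singled out and an arbitrary
$\prod S_{m_{jk}}$-invariant polynomial in $z_1^2,\dots,z_n^2$. So this term is
$t^{-h}/\Phi$.

The sum on the left counts triples $(gP_\alpha,g'P_\beta,e)$ with
$e\in gE_\alpha\cap g'E_\beta$. By the Bruhat decomposition, the pairs
$(P_\alpha,wP_\beta)$ represent the $G(\F_q)$-orbits on pairs of flags. So the
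$w$-term on the left is
\begin{equation}\label{eqn:term}
t^{b(\alpha)+b(\beta)}\,\frac{|E_\alpha\cap E'|}{|P_\alpha\cap P'|}.
\end{equation}
Now $P_\alpha\cap P'$ is the unit group of the algebra $\fp_\alpha\cap\fp'$,
which modulo a nilpotent ideal is a product of matrix algebras of sizes
$m_{jk}$. Hence $|P_\alpha\cap P'|=\Phi\,|\fp_\alpha\cap\fp'|$. For subspaces
$U,U'$ of a vector space, put $\dist(U,U')=\dim\bigl((U+U')/(U\cap U')\bigr)$,
so that
\[
|U\cap U'|=t^{\dim U+\dim U'-\dist(U,U')}.
\]
Since $b(\alpha)=\dim\fp_\alpha-\dim E_\alpha$, and likewise for $\beta$, the
term \eqref{eqn:term} equals
\[
t^{\dist(\fp_\alpha,\fp')-\dist(\fu_\alpha,\fu')-\dist(V_\alpha,V')}/\Phi.
\]
Taking orthogonal complements preserves $\dist$, so the first two distances
cancel. The third is $h$. This proves \eqref{eqn:gram}.

Let $C$ be the real matrix with entries
$t^{b(\alpha)-b(\beta)}|F_{\alpha\beta}|$. It is unitriangular by Proposition
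\ref{prop:res}. When we group the points $e$ into the orbits of Proposition
\ref{prop:orbits}, equation \eqref{eqn:gram} becomes
\[
CDC^\bt=M\,\Gamma(\sqrt q)\,M^\bt,
\]
with $D$ a diagonal matrix of positive numbers. So $\Gamma(\sqrt q)$ is positive
definite with triangular factor $M^{-1}C$, and therefore $M^{-1}C=L(\sqrt q)$.
\end{proof}

\section{Cohomology of the Fibres}
\label{sect:cohom}

Cohomology has coefficients in $\Qlb$, which we identify with $\mathbb C$. We
use two standard theorems.
\begin{itemize}
\item \emph{Weights} \cite[3.3.4, 3.3.5]{D}. For a variety $Y$ defined over
$\F_p$, the eigenvalues of Frobenius on $H^i(Y_{\overline{\F}_p})$ have absolute
value at most $p^{i/2}$ if $Y$ is proper, and at least $p^{i/2}$ if $Y$ is
smooth.
\item \emph{Contraction} \cite{Spr}. Let $\Gm$ act linearly, with positive
weights, on a vector space $\Sigma$. The hypercohomology of an equivariant
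complex on $\Sigma$ restricts isomorphically to its stalk at $0$. In particular,
if $f:Y\to\Sigma$ is proper and equivariant, then $H^*(Y)\to H^*(f^{-1}(0))$ is
an isomorphism.
\end{itemize}

\begin{lem}\label{lem:pure}
If $\F=\overline{\F}_p$, every eigenvalue of Frobenius on $H^i(F_{\alpha\beta})$
has absolute value $p^{i/2}$.
\end{lem}

\begin{proof}
Use the $\beta$-grading, and let $\varphi:\Gm\to G$ be the cocharacter defining
it. Put $\Sigma=e_\beta+E_{\leq0}$ and $Y=\pi_\alpha^{-1}(\Sigma)$. Let $a\in\Gm$
act on $G/P_\alpha$ by $\varphi(a)^{-1}$ and on $E$ by $a\varphi(a)^{-1}$. This
action preserves $X_\alpha$ and has weight $1-j$ in degree $j$ of $E$. So it
fixes $e_\beta$ and contracts $\Sigma$ to $e_\beta$, and restriction gives
$H^*(Y)\cong H^*(F_{\alpha\beta})$, compatibly with Frobenius. As
$F_{\alpha\beta}$ is proper, it suffices to show that $Y$ is smooth.

By $G$-equivariance, the image of $d\pi_\alpha$ at a point of $F_{\alpha\beta}$
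contains $\fg\cdot e_\beta$, and hence contains $E_{>0}$ by Lemma
\ref{lem:key}(3). So $\pi_\alpha$ is transverse to $\Sigma$ at that point, and
$Y$ is smooth there. The image of the singular locus of $Y$ is therefore a
closed $\Gm$-stable subset of $\Sigma$ which misses $e_\beta$. Such a subset is
empty.
\end{proof}

\begin{prop}\label{prop:betti}
Over any algebraically closed field, $H^i(F_{\alpha\beta})=0$ for odd $i$, and
\[
t^{b(\alpha)-b(\beta)}\sum_i\dim H^i(F_{\alpha\beta})\,t^i=(ML)_{\alpha\beta}.
\]
\end{prop}

\begin{proof}
Put $\Pi(t)=t^{b(\beta)-b(\alpha)}(ML)_{\alpha\beta}\in\Q(t)$. By Proposition
\ref{prop:count}, $\Pi(\sqrt q)$ is the integer $|F_{\alpha\beta}(\F_q)|$ for
every prime power $q$. Galois conjugation gives $\Pi(\sqrt p)=\Pi(-\sqrt p)$ for
all primes $p$, so $\Pi\in\Q(t^2)$. A rational function over $\Q$ with integer
values at infinitely many integers is a polynomial. Hence
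$\Pi(t)=\sum_kc_kt^{2k}$.

Suppose that $\F=\overline{\F}_p$. The trace formula reads
\[
\sum_i(-1)^i\tr\bigl(\mathrm{Fr}^s\mid H^i(F_{\alpha\beta})\bigr)
=\sum_kc_kp^{ks}\qquad(s\geq1).
\]
The functions $s\mapsto a^s$ for $a\neq0$ are linearly independent, and by Lemma
\ref{lem:pure} an eigenvalue determines the degree in which it occurs. So every
eigenvalue is some $p^k$, and this occurs only in degree $2k$, with multiplicity
$c_k$. This proves the result for $\overline{\F}_p$.

Finally, $F_{\alpha\beta}$ comes from a projective scheme over $\Z$. By proper
base change, its cohomology groups over the various fields $\F$ are the stalks
of constructible sheaves on $\operatorname{Spec}\Z[1/\ell]$. So its Betti
numbers depend only on the characteristic, and those in characteristic $0$
agree with those in almost all characteristics $p$.
\end{proof}

\section{Intersection Cohomology and Shoji's Polynomials}
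\label{sect:ic}

We recall Shoji's polynomials in the form used in \cite{AH}. For
$\alpha=(\mu;\nu)$, let $s_k(\alpha)$ be the sum of the first $k$ terms of
$(\mu_1,\nu_1,\mu_2,\nu_2,\dots)$. Write $\beta\leq\alpha$ if
$s_k(\beta)\leq s_k(\alpha)$ for all $k$. Define a matrix $\Omega$ by
\[
\Omega_{\alpha\beta}=\frac{t^{n^2}\prod_{a=1}^n(t^{2a}-1)}{|W_n|}
\sum_{w\in W_n}\frac{\chi^\alpha(w)\chi^\beta(w)}{\det(t-w)}.
\]
This entry is $t^{n^2}$ times the fake degree of
$\chi^\alpha\otimes\chi^\beta\otimes\det$. Then $\tK=(\tK_{\alpha\beta}(t))$ is
the unique matrix over $\Q(t)$ such that
\begin{equation}\label{eqn:shoji}
\tK_{\alpha\alpha}=t^{b(\alpha)},\qquad
\tK_{\alpha\beta}=0\text{ unless }\beta\leq\alpha,\qquad
\tK\Lambda\tK^\bt=\Omega
\end{equation}
for some diagonal matrix $\Lambda$; see \cite[Theorem 5.4]{Sh1} and
\cite[Remark 3.2]{Sh2}.

We normalize $\IC(\overline{\cO_\alpha},\Qlb)$ to be the constant sheaf in
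degree $0$ on $\cO_\alpha$, and extend it by zero to $E$.

\begin{thm}[Achar--Henderson]\label{thm:main}
Let $\alpha,\beta\in\cQ_n$ and $e\in\cO_\beta$. Then
$\cH^i_e\IC(\overline{\cO_\alpha},\Qlb)=0$ for odd $i$, and
\[
t^{b(\alpha)}\sum_i\dim\cH^{2i}_e\IC(\overline{\cO_\alpha},\Qlb)\,t^{2i}
=\tK_{\alpha\beta}(t).
\]
\end{thm}

\begin{proof}
Since $b(\alpha)=\sum_{k\geq1}(n-s_k(\alpha))$, the relation $\beta<\alpha$
implies $b(\beta)>b(\alpha)$. So the matrix $(t^{-b(\beta)}\tK_{\alpha\beta})$ is
unitriangular, and by \eqref{eqn:shoji} it is the triangular factor of $\Omega$.
By \eqref{eqn:molien}, $\Omega$ is a scalar multiple of $\Gamma$. Hence
\begin{equation}\label{eqn:KL}
\tK_{\alpha\beta}=t^{b(\beta)}L_{\alpha\beta}.
\end{equation}

Put $d_\alpha=\dim\cO_\alpha=n^2-b(\alpha)$, and define a matrix $J$ by
\[
J_{\alpha\beta}=t^{b(\alpha)-b(\beta)}
\sum_i\dim\cH^i_{e_\beta}\IC(\overline{\cO_\alpha},\Qlb)\,t^i.
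\]
We have $J_{\alpha\alpha}=1$. For $\beta\neq\alpha$, the support condition of
intersection cohomology says that only degrees
$i<d_\alpha-d_\beta=b(\beta)-b(\alpha)$ contribute. Thus $J(\infty)=I$.

As $X_\alpha$ is smooth of dimension $d_\alpha$ and $\pi_\alpha$ is proper, the
complex $R(\pi_\alpha)_*\Qlb[d_\alpha]$ is Verdier self-dual. By the
decomposition theorem \cite[5.3.8, 5.4.5, 6.2.5]{BBD}, it is a direct sum of
shifted simple perverse sheaves. These are $G$-equivariant and supported on
$V\times\cN$, where there are finitely many orbits, all with connected
stabilizers. Therefore
\begin{equation}\label{eqn:decomp}
R(\pi_\alpha)_*\Qlb[d_\alpha]\cong\bigoplus_{\gamma\in\cQ_n,\ k\in\Z}
\IC(\overline{\cO_\gamma},\Qlb)[d_\gamma-k]^{\oplus a_{\alpha\gamma k}}.
\end{equation}
Put $A_{\alpha\gamma}=\sum_ka_{\alpha\gamma k}t^k$. Self-duality gives
$A(t)=A(t^{-1})$.

Take the Poincar\'e polynomials of the stalks at $e_\beta$ in
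\eqref{eqn:decomp}, and multiply by $t^{d_\beta}$. By Proposition
\ref{prop:betti}, the result is $ML=AJ$, that is,
\[
M^{-1}A=LJ^{-1}.
\]
The entries on the left are Laurent polynomials invariant under
$t\mapsto t^{-1}$. The right-hand side takes the value $I$ at $t=\infty$, by
\eqref{eqn:Linfty}. An invariant Laurent polynomial with no pole at $\infty$ is
constant, so both sides equal $I$:
\[
A=M,\qquad J=L.
\]

In particular $A_{\alpha\alpha}=1$, so $\IC(\overline{\cO_\alpha},\Qlb)$ is a
summand of $R(\pi_\alpha)_*\Qlb$, and its odd stalks vanish by Proposition
\ref{prop:betti}. The stated formula is now $J=L$ combined with \eqref{eqn:KL}.
\end{proof}

The other equality, $A=M$, recovers \cite[Theorem 4.5]{AH}, which was the goal
of the first half of the original proof.

\begin{cor}
For $\alpha=(\mu;\nu)\in\cQ_n$, the map $\pi_\alpha$ is semismall, and
\[
R(\pi_\alpha)_*\Qlb[d_\alpha]\cong\bigoplus_{\gamma=(\rho;\sigma)}
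\IC(\overline{\cO_\gamma},\Qlb)[d_\gamma]^{\oplus
K_{\rho^\bt\mu^\bt}K_{\sigma^\bt\nu^\bt}}.
\]
\end{cor}

\begin{proof}
The isomorphism is \eqref{eqn:decomp} with $A=M$. It shows that
$H^i(F_{\alpha\beta})=0$ for $i>d_\alpha-d_\beta$. Since $F_{\alpha\beta}$ is
projective, $2\dim F_{\alpha\beta}\leq d_\alpha-d_\beta$ whenever it is nonempty.
\end{proof}

\begin{thebibliography}{BBD}

\bibitem[AH]{AH}
P.~N.~Achar and A.~Henderson, \emph{Orbit closures in the enhanced nilpotent
cone}, Adv. Math. \textbf{219} (2008), 27--62; arXiv:0712.1079.

\bibitem[AH2]{AH2}
P.~N.~Achar and A.~Henderson, \emph{Corrigendum to ``Orbit closures in the
enhanced nilpotent cone''}, Adv. Math. \textbf{228} (2011), 2984--2988.

\bibitem[An]{An}
J.~Antor, \emph{Canonical bases via pairing monomials}, arXiv:2308.16254.

\bibitem[BBD]{BBD}
A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers},
Ast\'erisque \textbf{100} (1982), 5--171.

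\bibitem[DLP]{DLP}
C.~De~Concini, G.~Lusztig and C.~Procesi, \emph{Homology of the zero-set of a
nilpotent vector field on a flag manifold}, J. Amer. Math. Soc. \textbf{1}
(1988), 15--34.

\bibitem[D]{D}
P.~Deligne, \emph{La conjecture de Weil, II}, Publ. Math. IH\'ES \textbf{52}
(1980), 137--252.

\bibitem[EK]{EK}
A.~G.~Elashvili and V.~G.~Kac, \emph{Good gradings of simple Lie algebras},
arXiv:math-ph/0312030.

\bibitem[FGT]{FGT}
M.~Finkelberg, V.~Ginzburg and R.~Travkin, \emph{Mirabolic affine Grassmannian
and character sheaves}, Selecta Math. (N.S.) \textbf{14} (2009), 607--628.

\bibitem[KL]{KL}
D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke
algebras}, Invent. Math. \textbf{53} (1979), 165--184.

\bibitem[L1]{L1}
G.~Lusztig, \emph{Green polynomials and singularities of unipotent classes},
Adv. Math. \textbf{42} (1981), 169--178.

\bibitem[L2]{L2}
G.~Lusztig, \emph{Graded Lie algebras and intersection cohomology},
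arXiv:math/0604535.

\bibitem[Mac]{Mac}
I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem[Mau]{Mau}
C.~Mautner, \emph{Affine pavings and the enhanced nilpotent cone},
arXiv:1508.06979.

\bibitem[Sh1]{Sh1}
T.~Shoji, \emph{Green functions associated to complex reflection groups},
J. Algebra \textbf{245} (2001), 650--694.

\bibitem[Sh2]{Sh2}
T.~Shoji, \emph{Green functions attached to limit symbols}, Adv. Stud. Pure
Math. \textbf{40} (2004), 443--467.

\bibitem[Sh3]{Sh3}
T.~Shoji, \emph{Enhanced variety of higher level and Kostka functions
associated to complex reflection groups}, arXiv:1507.01240.

\bibitem[SS]{SS}
T.~Shoji and K.~Sorlin, \emph{Exotic symmetric space over a finite field, II},
arXiv:1212.5861.

\bibitem[Spa]{Spa}
N.~Spaltenstein, \emph{The fixed point set of a unipotent transformation on the
flag manifold}, Indag. Math. \textbf{38} (1976), 452--456.

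\bibitem[Spr]{Spr}
T.~A.~Springer, \emph{A purity result for fixed point varieties in flag
manifolds}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{31} (1984),
271--282.

\bibitem[T]{T}
R.~Travkin, \emph{Mirabolic Robinson--Schensted--Knuth correspondence},
Selecta Math. (N.S.) \textbf{14} (2009), 727--758.

\end{thebibliography}

\end{document}
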